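\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage[cmtip,all]{xy}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\To}{\longrightarrow}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{Geller's conjecture in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geller's conjecture predicts that a one-dimensional local domain is regular if its $K_2$ embeds into $K_2$ of its field of fractions. We disprove it in mixed characteristic. In fact, for each prime $p\ge7$, a singular point of an arithmetic curve with residue characteristic $p$ can satisfy Gersten's injectivity in all degrees $\le p$. This is sharp: after a finite \'etale extension, every singular point is detected in degree $2$ or $p+1$.
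\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The map $K_2(A)\to K_2(\Frac A)$ is injective for every discrete valuation ring $A$, by a theorem of Dennis and Stein \cite{DS}. Geller's conjecture \cite{Geller}, in the form given to it in \cite{Krishna} and \cite{Morrow}, is the converse: a one-dimensional Noetherian local domain for which this map is injective should be regular. Geller treated seminormal rings of equal characteristic with perfect residue field. In equal characteristic zero, Krishna \cite{Krishna} verified further cases and showed that the conjecture would follow from an Artinian analogue, to which counterexamples have recently been announced \cite{AGC}. Morrow \cite{Morrow} proved the conjecture for $\F_p$-algebras with perfect residue field and finite normalization. He also obtained the first results in mixed characteristic: if the residue field is finite of odd characteristic, then, under certain conditions on roots of unity, injectivity forces the embedding dimension to be at most $2$. Whether it forces regularity was left open.

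It does not. A counterexample is the arithmetic cusp $x^2+3^3=0$.

\begin{thm}\label{thm:cusp}
Let $A=\Z_{(3)}[\sqrt{-27}]$. Then $A$ is a singular one-dimensional local domain, and $K_2(A)\to K_2(\Frac A)$ is injective.
\end{thm}

One might try to repair the conjecture by testing a few more $K$-groups. Our second result shows that no finite list of degrees works for all residue characteristics.

\begin{thm}\label{thm:range}
Let $p\ge7$ be a prime. There is a singular local ring $A$ of an order in a number field, with residue field $\F_p$, such that
\[
K_n(A)\To K_n(\Frac A)
\]
is injective for $0\le n\le p$ and is not injective for $n=p+1$. The same is true of the complete local domain $A=\Z_p+pW(\F_{p^2})$.
\end{thm}

To formulate what is true in general, we call $A$ a \emph{local order} if it is a one-dimensional, reduced, Noetherian local ring with finite residue field $k$ of characteristic $p$, in which $p$ is a non-zero-divisor, and whose normalization $B$ is finite over $A$.

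\begin{thm}\label{thm:criterion}
A local order $A$ is regular if and only if $K_n(A')\to K_n(\Frac A')$ is injective for $n=2$ and $n=p+1$ and for all finite \'etale local $A$-algebras $A'$. If $p=2$, then $n=2$ suffices. If $p\ge7$, then the degrees $n\le p$ do not suffice.
\end{thm}

The last two theorems come from a formula for the first degree in which a singularity is visible. For a singular local order $A$, put
\[
\nu(A)=\begin{cases}
2\lceil p/m\rceil&\text{if }A/pA\cong k[x]/(x^m),\\
2&\text{if $A/pA$ is not a principal ideal ring.}
\end{cases}
\]
The ring $\wh A[1/p]$ is a finite product of $p$-adic fields, which we call the \emph{branches} of $A$. For $i\ge1$ we consider the following condition:
\begin{enumerate}
\item[$(H_i)$] the number of branches $E$ for which $[E(\mu_p):E]$ divides $i$ is less than $[k:\F_p]$.
\end{enumerate}
For instance, $(H_1)$ holds if no branch contains $\mu_p$.

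\begin{thm}\label{thm:main}
Let $A$ be a singular local order, and $\nu=\nu(A)$.
\begin{enumerate}
\item[(i)] If $(H_{\nu/2})$ holds, then $K_\nu(A)\to K_\nu(\Frac A)$ is not injective.
\item[(ii)] Let $1\le n<\nu$, and exclude the cases $n=p=3$ and $n=p=5$. Then $K_n(\wh A;\Z_p)\to K_n(\wh B;\Z_p)$ is injective.
\item[(iii)] Let $n$ be as in {\rm(ii)} and let $A$ be henselian. Suppose that $n$ is odd, or that $n=2$, or that all branches are unramified over $\Q_p$. Then $K_n(A)\to K_n(\Frac A)$ is injective.
\end{enumerate}
\end{thm}

In particular, among henselian local orders satisfying $(H_1)$, the counterexamples to Geller's conjecture are exactly the singular ones for which $A/pA\cong k[x]/(x^m)$ with $m<p$.

We begin the proofs, as in \cite{Krishna,Morrow}, with the Mayer--Vietoris sequence supplied by pro excision. It identifies the kernel of $K_n(A)\to K_n(B)$ with the cokernel of a boundary map, and reduces the problem to one about $p$-adic $K$-groups, provided that $K_{n+1}(B)$ has enough elements. These are constructed from cyclotomic units in Section~\ref{sec:assertions}. The $p$-adic groups are treated in Section~\ref{sec:padic} by two arguments with weights. The first shows that, at a \emph{singular} point, the divided Frobenius on the syntomic complex raises weights modulo $p$, so that the low $K$-groups are governed by a truncated de Rham complex. The second exhibits a class of weight $p$ which no boundary from weight $1$ can reach.

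The threshold $mi\ge p$ in degree $2i$ has a precedent for non-reduced rings: Angeltveit, Gerhardt and Hesselholt \cite{AGH} proved that $K_{2i}(\Z[x]/(x^m),(x))$ has order $(mi)!\,(i!)^{m-2}$.

\subsection{Notation and conventions}
Rings are commutative. For a local order $A$ we keep the notation $k$, $p$, $B$ from above; the maximal ideal is $\fm$, and $\Frac A=A[1/p]$. We write $W=W(k)$ and $W_2=W/p^2$. The completion $\wh A$ is a finite free $W$-algebra, and $\wh B$ is the product of the rings of integers of the branches. Coefficients in $\Z_p$ indicate $p$-completion of a spectrum, $\T$ is the circle group, and $T_pM=\Hom(\Q_p/\Z_p,M)$, which is a torsion-free $\Z_p$-module.

\section{Injectivity assertions for orders and their completions}\label{sec:assertions}
In this section we compare the injectivity problem for a local order $A$ with its $p$-adic counterpart. The following known results will be used throughout.

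\begin{enumerate}
\item[(K1)] If $V$ is a discrete valuation ring with finite residue field, then $K_n(V)\to K_n(\Frac V)$ is injective for all $n$ \cite{Gersten}.
\item[(K2)] Let $n\ge1$. If $S$ is a finite ring in which $p$ is nilpotent, then $K_n(S)$ is finite, with prime-to-$p$ part $K_n(S_{\rm red})$ and $p$-part $TC_n(S;\Z_p)$. If $R$ is a module-finite $\Z_p$-algebra, then
\[
K_n(R;\Z_p)\cong TC_n(R;\Z_p)\cong\varprojlim_rTC_n(R/p^r;\Z_p).
\]
See \cite[Ch.~IV]{Weibel} and \cite[Thm.~C]{HM97}.
\item[(K3)] If $E/\Q_p$ is finite and $w\ge2$, then the \'etale comparison maps are isomorphisms
\[
K_{2w-1}(\cO_E;\Z_p)\cong H^1(E,\Z_p(w)),\quad K_{2w-2}(\cO_E;\Z_p)\cong H^2(E,\Z_p(w));
\]
see \cite[Thm.~A]{HM03} and \cite[\S VI.7]{Weibel}. The first group has rank $[E:\Q_p]$ and torsion subgroup $H^0(E,\Q_p/\Z_p(w))$. The second is finite cyclic, and is non-zero exactly when $[E(\mu_p):E]$ divides $w-1$.
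\end{enumerate}

For $n\ge1$ put $K_n^c(A)=\varprojlim_rK_n(A/p^r)$, and likewise for $B$. By (K2) these are profinite groups, and
\begin{equation}\label{eq:split}
K_n^c(A)=K_n(k)\oplus K_n(\wh A;\Z_p),\qquad
K_n^c(B)=K_n((B/p)_{\rm red})\oplus K_n(\wh B;\Z_p).
\end{equation}
Let $\Phi_n(A)=\pi_n\fib(K(A)\to K(B))$. The next lemma is a form of the Mayer--Vietoris sequence of \cite{Morrow}.

\begin{lem}\label{lem:MV}
For $n\ge1$ the group $\Phi_n(A)$ is finite, the map $\Phi_n(A)\to\Phi_n(\wh A)$ is an isomorphism, and there is a commutative diagram with exact rows
\[
\xymatrix@C1.3pc{
K_{n+1}(A)\ar[r]\ar[d]&K_{n+1}(B)\ar[r]^{\partial}\ar[d]&\Phi_n(A)\ar[r]\ar@{=}[d]&K_n(A)\ar[r]\ar[d]&K_n(B)\ar[d]\\
K^c_{n+1}(A)\ar[r]&K^c_{n+1}(B)\ar[r]^{\partial^c}&\Phi_n(A)\ar[r]&K^c_n(A)\ar[r]&K^c_n(B)
}
\]
in which $\partial^c$ is continuous.
\end{lem}
\begin{proof}
Choose $c$ such that $I=p^cB\subseteq\fm$, and let
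\[
\Phi_n^r=\pi_n\fib\bigl(K(A/I^r)\to K(B/I^r)\bigr).
\]
These groups are finite and depend only on $\wh A$. Pro excision (\cite[\S1]{Morrow}, based on \cite{GH06,GH11}) says that $\Phi_n(A)\to\{\Phi^r_n\}_r$ is an isomorphism of pro abelian groups. Hence $\Phi_n(A)=\varprojlim_r\Phi_n^r$, and $\Phi_n(A)$ embeds into $\Phi_n^r$ for large $r$. The bottom row is an inverse limit of exact sequences of finite groups, so is exact. The composite of $\partial^c$ with the embedding into $\Phi^r_n$ factors through $K_{n+1}(B/I^r)$, whence $\partial^c$ is continuous.
\end{proof}

For $n\ge1$ we consider four assertions about $A$:
\begin{enumerate}
\item[(a)$_n$] $K_n(A)\to K_n(\Frac A)$ is injective;
\item[(b)$_n$] $K_n(A)\to K_n(B)$ is injective;
\item[(c)$_n$] $K_n(\wh A;\Z_p)\to K_n(\wh B;\Z_p)$ is injective;
\item[(d)$_n$] $K_{n+1}(B)\to K_{n+1}^c(B)$ has dense image.
\end{enumerate}

\begin{lem}\label{lem:implications}
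The kernel of the map in {\rm(c)$_n$} is finite. Moreover:
\begin{enumerate}
\item[(i)] {\rm(a)$_n\Rightarrow$ (b)$_n\Rightarrow$ (c)$_n$};
\item[(ii)] {\rm(c)$_n$} and {\rm(d)$_n$} together imply {\rm(b)$_n$};
\item[(iii)] {\rm(b)$_n\Rightarrow$ (a)$_n$} if $A$ is henselian or $\wh A$ is a domain.
\end{enumerate}
\end{lem}
\begin{proof}
By Quillen's calculation, an extension of finite fields induces injections on $K$-groups. So \eqref{eq:split} and Lemma~\ref{lem:MV} identify the kernel in (c)$_n$ with the cokernel of $\partial^c$, while the kernel in (b)$_n$ is the cokernel of $\partial$. The image of $\partial$ is contained in that of $\partial^c$, with equality under (d)$_n$. This proves the finiteness, (i) and (ii). In (iii) the ring $B$ is a product of discrete valuation rings, and we apply (K1).
\end{proof}

By an \emph{\'etale neighbourhood} of $A$ we mean the localization of an \'etale $A$-algebra at a prime above $\fm$ with residue field $k$. It is a local order with the same completion as $A$.

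\begin{lem}\label{lem:spread}
Suppose that $\wh A$ is a domain and that the henselization $A^h$ satisfies {\rm(a)$_n$} for $1\le n\le N$. Then so does some \'etale neighbourhood of $A$.
\end{lem}
\begin{proof}
The ring $A^h$ is the filtered colimit of the \'etale neighbourhoods $A'$, and its normalization is the colimit of their normalizations $B'$. All these orders have the same finite group $\Phi_n$. Since $\partial$ is surjective for $A^h$, and $K$-theory commutes with filtered colimits, the maps $\partial:K_{n+1}(B')\to\Phi_n$ are surjective for $1\le n\le N$ once $A'$ is large enough. Now apply Lemma~\ref{lem:implications}(iii).
\end{proof}

\subsection{The density assertion}
It is pointed out in the introduction of \cite{Morrow} that possible divisible torsion in the even $K$-groups of local fields is an obstacle to using the Mayer--Vietoris sequence beyond $K_2$. We exclude it in the cases which we need. The classes used are Soul\'e's cyclotomic elements \cite{Soule}. The idea of showing that roots of unity give enough classes by reducing modulo $p$ to a finite polylogarithm appears, for $K_3$, in \cite{GSWZ}.

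\begin{lem}\label{lem:Tate}
Let $E/\Q_p$ be finite. Then $T_pK_n(\cO_E)=0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $n\ge1$ is odd;
\item[(ii)] $n=2$;
\item[(iii)] $p$ is odd, $E$ is unramified, and $n=2w-2$ where $w\ge2$ and $(p-1)\nmid w$.
\end{enumerate}
\end{lem}
\begin{proof}
We use the exact sequence
\begin{equation}\label{eq:UCT}
0\to\Ext(\Q_p/\Z_p,K_{n+1}(\cO_E))\to K_{n+1}(\cO_E;\Z_p)\to T_pK_n(\cO_E)\to0.
\end{equation}
In case (i) the middle group is finite by (K3), so its torsion-free quotient vanishes. Case (ii) follows from (K1) and Merkurjev's theorem \cite{Merkurjev} that the torsion subgroup of $K_2(E)$ is finite.

(iii): Let $\F_q$ be the residue field of $E$, and $L=\Q(\mu_{q-1})\subset E$. The map
\[
K_{2w-1}(\cO_L)\otimes\Z_p\To H^1(\cO_L[1/p],\Z_p(w))
\]
is surjective \cite[\S8]{DF}. By (K3) and \eqref{eq:UCT}, the torsion-free group $T_pK_n(\cO_E)$ is therefore a quotient of the cokernel of
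\begin{equation}\label{eq:loc}
H^1(\cO_L[1/p],\Z_p(w))\To H^1(E,\Z_p(w)).
\end{equation}
We will prove that this cokernel is finite.

Fix compatible primitive $p^j$-th roots of unity $\varepsilon_j$. Let $G$ be the Galois group of $E(\mu_{p^\infty})/E$, let $\chi:G\cong\Z_p^\times$ be the cyclotomic character, and let $U$ be the inverse limit under the norms of the pro-$p$ completions of the unit groups of the fields $E(\varepsilon_j)$. Soul\'e's twisting map
\[
U(w-1)_G\To H^1(E,\Z_p(w)),\qquad
(u_j)_j\longmapsto\bigl(\mathrm{cor}_{E(\varepsilon_j)/E}(u_j\otimes\varepsilon_j^{\otimes(w-1)})\bigr)_j,
\]
has finite cokernel; see \cite{Soule} and \cite[\S2]{BK}. For $\zeta\in\mu_{q-1}\setminus\{1\}$, the cyclotomic units $1-\zeta^{p^{-j}}\varepsilon_j$ are norm compatible and define an element $c_\zeta\in U$. Since $L(\varepsilon_j)/L$ is totally ramified above $p$, the same twisting construction over $L$ shows that the image of $c_\zeta$ in $H^1(E,\Z_p(w))$ lies in the image of \eqref{eq:loc}. So it is enough to show that the $c_\zeta$ span $U(w-1)_G\otimes\Q$ over $\Q_p$.

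We have Coleman's exact sequence (\cite{Coleman}, \cite[\S2]{BK})
\[
0\To\Z_p(1)\To U\xrightarrow{u\mapsto\lambda_u}\cO_E[[G]]\To\Z_p(1)\To0.
\]
Here the measure $\lambda_u$ is characterized by $\int Z^{\chi}\,d\lambda_u=(1-\varphi/p)\log f_u$, where $f_u\in\cO_E[[Z-1]]$ is the Coleman power series of $u$, and $\varphi$ is the Frobenius lift with $\varphi(Z)=Z^p$. As $\Z_p(w)$ has finite $G$-homology, $u\mapsto\int\chi^{1-w}\,d\lambda_u$ induces an isomorphism $U(w-1)_G\otimes\Q\cong E$.

The power series of $c_\zeta$ is $1-\zeta Z$, up to a root of unity. Writing $\theta=Z\,d/dZ$, we find
\[
\theta(1-\varphi/p)\log(1-\zeta Z)=-\frac{\sum_{a=1}^{p-1}(\zeta Z)^a}{1-(\zeta Z)^p}.
\]
Choose $l\ge1$ with $l\equiv1-w\pmod{p-1}$, so that $\chi^l\equiv\chi^{1-w}\pmod p$. The integral of $\chi^l$ is obtained by applying $\theta^{l-1}$ to the last expression and setting $Z=1$. Modulo $p$ the denominator is killed by $\theta$. Thus, if $z\in\F_q$ is the reduction of $\zeta$ and $t=1/(1-z)$, then
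\[
-\int\chi^{1-w}\,d\lambda_{c_\zeta}\equiv\frac{\sum_{a=1}^{p-1}a^{-w}z^a}{(1-z)^p}=P(t),
\qquad P(X):=\sum_{a=1}^{p-1}a^{-w}(X-1)^aX^{p-a}.
\]
As $\zeta$ varies, $t$ runs through $\F_q\setminus\{0,1\}$, and $P(0)=P(1)=0$. The coefficient of $X$ in $P$ is non-zero, and that of $X^p$ is $\sum_aa^{-w}=0$ because $(p-1)\nmid w$. Hence $1\le\deg P\le p-1$. If the values of $P$ did not span $\F_q$ over $\F_p$, then for some $c\in\F_q^\times$ the trace polynomial
\[
cP+(cP)^p+\dots+(cP)^{q/p}
\]
would vanish on $\F_q$. This is impossible, since it is non-zero of degree less than $q$. By Nakayama's lemma the integrals span $\cO_E$ over $\Z_p$, as required.
\end{proof}

\begin{prop}\label{prop:density}
If $A$ is henselian and $T_pK_n(\cO_E)=0$ for every branch $E$, then {\rm(d)$_n$} holds.
\end{prop}
\begin{proof}
The ring $B$ is a product of excellent henselian discrete valuation rings. Let $V$ be one of them, with completion $\cO_E$ and residue field $\kappa$. Any class in $K_{n+1}(\cO_E)$ comes from a finitely generated $V$-subalgebra $C\subseteq\cO_E$. By Greenberg's approximation theorem \cite{Greenberg}, for each $r$ there is a $V$-algebra map $C\to V$ which is congruent to the inclusion modulo $p^r$. Hence $K_{n+1}(V)$ and $K_{n+1}(\cO_E)$ have the same image in $K_{n+1}(V/p^r)$, and we may assume that $V=\cO_E$.

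A closed subgroup of an abelian profinite group is the product of its Sylow subgroups, so we may treat the two summands in \eqref{eq:split} separately. By \eqref{eq:UCT} and the hypothesis, $K_{n+1}(\cO_E)$ surjects onto $K_{n+1}(\cO_E;\Z_p)/p^j$ for all $j$. By Gabber--Suslin rigidity (see \cite[\S IV.2]{Weibel}), the relative $K$-groups of $\cO_E\to\kappa$ are uniquely $\ell$-divisible for every prime $\ell\ne p$. The boundary map from $K_{n+1}(\kappa)$, a finite group of order prime to $p$, is therefore zero. So $K_{n+1}(\cO_E)\to K_{n+1}(\kappa)$ is surjective.
\end{proof}

\section{Vanishing and non-vanishing of some $p$-adic $K$-groups}\label{sec:padic}
We now study assertion (c)$_n$. Suppose that $A/pA$ is a principal ideal ring, hence of the form $k[x]/(x^m)$. By Nakayama's lemma, $\wh A=W[x]/(f)$ with $f=x^m+pg$ and $\deg g<m$. This ring is singular if and only if $f\in(p,x)^2$. The rings to be considered are thus
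\begin{equation}\label{eq:R}
R=W[x]/(f),\qquad f=x^m+pg,\quad m\ge2,\quad\deg g<m,\quad g(0)\in pW.
\end{equation}

\subsection{Vanishing}
Let $\Z_p(w)(R)$ be the syntomic complexes of Bhatt--Morrow--Scholze \cite{BMS}. The device of using a filtration which the Frobenius raises, in order to replace $\can-\varphi$ by $\can$, is familiar from the work of Antieau--Krause--Nikolaus \cite{AKN} on $\Z/p^n$. In our situation such a filtration exists modulo $p$, thanks to the condition $g(0)\in pW$.

\begin{prop}\label{prop:syntomic}
Let $R$ be as in \eqref{eq:R} with $m<p$, and let $1\le w\le p-2$. Then $\Z_p(w)(R)/p$ has cohomology only in degrees $1$ and $2$, and its $H^2$ is isomorphic to the additive group $k^{\lfloor m(w-1)/p\rfloor}$.
\end{prop}
\begin{proof}
Since $w\le p-2$, \cite[Thm.~F]{AMMN} identifies $\Z_p(w)(R)$ with the fibre of
\[
\can-\varphi_w:L\Omega_R^{\ge w}\To L\Omega_R,\qquad\varphi_w=\varphi/p^w,
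\]
where $L\Omega_R$ is $p$-adic derived de Rham cohomology. As $R$ is a flat complete intersection over $W$, this is filtered crystalline cohomology \cite[\S3]{Bhatt}, and the fibre is the usual syntomic complex \cite{Kato} attached to $W[x]\to R$ and the Frobenius lift $\varphi(x)=x^p$. Explicitly, write $\gamma_b(y)=y^b/b!$ and let $D$ be the $p$-completion of $W[x][\gamma_b(f):b\ge1]$. It has the topological $W$-basis $x^a\gamma_b(f)$, where $0\le a<m$ and $b\ge0$, and those elements with $b\ge w$ span the ideal $J^{[w]}$. Then
\[
L\Omega_R=[D\to D\,dx],\qquad L\Omega_R^{\ge w}=[J^{[w]}\to J^{[w-1]}dx],
\]
and $\varphi_w$ is obtained by dividing $\varphi$ termwise by $p^w$. Let $C^{\ge w}\subseteq C$ denote the reductions modulo $p$ of these two complexes.

We have $\gamma_j(pg)\in pW[x]$ for $j\ge1$. Hence $D$ is also the completed divided power envelope of $(x^m)$, and $\gamma_b(f)\equiv\gamma_b(x^m)$ modulo $pD$. Put $e_d=x^d/\lfloor d/m\rfloor!$, so that $x^a\gamma_b(f)\equiv e_{a+mb}$, and give both $e_d$ and $e_{d-1}dx$ the weight $d$. Then $D/p=\bigoplus_{d\ge0}ke_d$ is a graded ring, and $C^{\ge w}\subseteq C$ are graded complexes.

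Now $\varphi(f)=pu$, where
\[
u=(p-1)!\,e_{mp}+\varphi(g).
\]
Since $g(0)\in pW$, the reduction of $u$ modulo $p$ involves only weights $\ge p$. We have $\varphi(\gamma_b(f))=(p^b/b!)u^b$, and $v_p(p^b/b!)\ge\min(b,p-1)$. As $w\le p-2$, it follows that $\varphi_w$ kills all the basis elements of $C^{\ge w}$ except possibly the following ones, where $0\le a<m$:
\[
\varphi_w(x^a\gamma_w(f))=\frac{x^{pa}u^w}{w!},\qquad
\varphi_w(x^a\gamma_{w-1}(f)\,dx)=\frac{x^{pa+p-1}u^{w-1}}{(w-1)!}\,dx.
\]
Both values involve only weights $\ge p(a+w)$, while the arguments have weight at most $a+mw$. Because $m<p$, we have $p(a+w)>a+mw$. Therefore $\varphi_w$ maps $C^{\ge w}$ into itself and strictly raises weights. It also kills all weights $\ge m(w+1)$, so it is a nilpotent additive endomorphism $\psi$ of the complex $C^{\ge w}$. Thus $\can-\varphi_w=\can\circ(1-\psi)$ with $1-\psi$ invertible, and
\[
\Z_p(w)(R)/p\simeq(C/C^{\ge w})[-1].
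\]

The complex $C/C^{\ge w}$ is
\[
\bigoplus_{0\le d<mw}ke_d\To\bigoplus_{1\le d\le m(w-1)}ke_{d-1}dx.
\]
For $d\ge1$, the differential sends $e_d$ to $d\cdot e_{d-1}dx$ if $m\nmid d$, and to $m\cdot e_{d-1}dx$ if $m\mid d$. No $d$ in the range $1\le d\le m(w-1)$ is divisible by both $m$ and $p$. So the cokernel has one copy of $k$ for each multiple of $p$ in this range.
\end{proof}

In higher weights we need only a crude bound.

\begin{lem}\label{lem:amplitude}
For $R$ as in \eqref{eq:R} and any $w\ge0$, the complex $\Z_p(w)(R)$ has cohomology only in degrees $0,\dots,3$.
\end{lem}
\begin{proof}
By \cite[Thm.~1.12]{BMS}, $\Z_p(w)(R)$ is the fibre of a map between two complete filtered complexes, whose graded pieces are graded pieces $\mathcal N^j$ of the Nygaard filtration. By \cite[Rem.~5.5.8]{BL}, each $\mathcal N^j$ is the fibre of a map between two complexes which are finite extensions of the $p$-completed complexes $(\bigwedge^lL_{R/W})[-l]$. Since $L_{R/W}=[R\to R\,dx]$, the latter lie in degrees $0$ and $1$. Hence $\mathcal N^j$ lies in degrees $[0,2]$. So do the two complete filtered complexes, since the transition maps on $H^2$ of their finite stages are surjective. The claim follows.
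\end{proof}

\begin{prop}\label{prop:vanishing}
Let $R$ be as in \eqref{eq:R} with $m<p$. Then:
\begin{enumerate}
\item[(i)] $K_{2i}(R;\Z_p)=0$ if $1\le i<p/m$;
\item[(ii)] $K_{2i-1}(R;\Z_p)$ is torsion-free if $1\le i\le p-3$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $H^q(w)=H^q(\Z_p(w)(R))$. These groups are derived $p$-complete. So Proposition~\ref{prop:syntomic} shows, for $1\le w\le p-2$, that $H^0(w)=H^3(w)=0$, that $H^1(w)$ is torsion-free, and that $H^2(w)=0$ if $m(w-1)<p$.

By (K2) and \cite[Thm.~1.12]{BMS}, there is a spectral sequence from the groups $H^{2w-n}(w)$ to $K_n(R;\Z_p)$ for $n\ge1$, whose differentials raise the cohomological degree by at least $3$. By Lemma~\ref{lem:amplitude}, the only contributions to $K_{2i-1}$ are from $H^1(i)$ and $H^3(i+1)$, and no differential affects $H^1(i)$. This proves (ii). The only contributions to $K_{2i}$ are from $H^0(i)$ and $H^2(i+1)$. If $p\ge5$ and $i<p/m$, then $i+1\le(p+1)/2\le p-2$, and (i) follows.

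There remains the case $p=3$, $m=2$, $i=1$ of (i). Completing the square, we may assume that $f=x^2-p^2c$ with $c\in W$, so that $R/p^2=W_2[x]/(x^2)$. Since $2$ is invertible, van der Kallen's theorem \cite{vdK} gives
\[
K_2(R/p^2)=K_2(W_2)\oplus\Omega^1_{W_2/\Z}.
\]
The second summand is zero, and so is the first because $p$ is odd \cite{DS}. For a local ring $S$ and a proper ideal $J$, the kernel of $K_2(S)\to K_2(S/J)$ is generated by the symbols $\{u,v\}$ with $u\in1+J$ and $v\in S^\times$ \cite{DS}. Every element of $1+p^2R$ is a $p$-th power. Hence the finite $p$-group $K_2(R/p^r)$ is $p$-divisible, and therefore zero, for all $r\ge2$. We conclude by (K2).
\end{proof}

\subsection{Non-vanishing}
The first class in $H^2$ in Proposition~\ref{prop:syntomic} is represented by $x^{p-1}dx$. We now detect a class of this weight directly in topological cyclic homology, by an argument which also covers small primes and the case $m\ge p$. In the next lemma, Hochschild and cyclic homology are taken over $k$, the variable $x$ has weight $1$, and the subscript $(p)$ denotes the part of weight $p$.

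\begin{lem}\label{lem:cyclic}
If $m\ge2$ and $mi\ge p$, then the map
\[
HC_{2i-1}(k[x])_{(p)}\To HC_{2i-1}(k[x]/(x^m))_{(p)}
\]
is injective.
\end{lem}
\begin{proof}
Write $HH_q$ and $HC_q$ for the weight $p$ parts of the relative groups of $k[x]\to k[x]/(x^m)$. It suffices to show that $HC_{2i-1}=0$.

By the standard periodic resolution, the Hochschild homology of $k[x]/(x^m)$ lies in weights $\ge mj$ in degree $2j$, and in weights $\ge mj+1$ in degree $2j+1$. Its weight $p$ part therefore vanishes in degrees $\ge2i+1$. Since $HH_q(k[x])=0$ for $q\ge2$, we obtain $HH_q=0$ for $q\ge2i$. By the SBI sequence, $HC_{2i-1}$ is a quotient of $HC_{2i-1+2j}$ for every $j\ge0$.

It remains to see that $HC_q=0$ for large $q$. The reduced cyclic homology of an augmented algebra with augmentation ideal $I$ is computed by the cyclic bicomplex of $I$ \cite[\S2.2]{Loday}, whose rows compute the homology of the cyclic groups $C_n$ with coefficients in $I^{\otimes n}$, for $n\ge1$. Consider the weight $p$ part of the kernel of the surjection between the bicomplexes for $I=(x)$ and $I=(x)/(x^m)$. Its rows with $n>p$ are zero. So is the row with $n=p$, since both tensor powers have the basis $x^{\otimes p}$ in weight $p$. For $n<p$ the order of $C_n$ is invertible in $k$, so the row has homology only in degree zero. The total homology is thus bounded.
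\end{proof}

\begin{prop}\label{prop:nonvanishing}
Let $R$ be as in \eqref{eq:R}, and let $p/m\le i\le p-1$. Then $K_{2i}(R;\Z_p)$ has a subquotient isomorphic to the additive group of $k$.
\end{prop}
\begin{proof}
All spectra in this proof are $p$-completed. We use the Nikolaus--Scholze formula \cite{NS} together with the weight decomposition for graded rings, as in \cite{Speirs} and \cite[App.~A]{AMMN}. For a graded ring $S=\bigoplus_{d\ge0}S_d$, let $T(S,d)$ be the part of $THH(S)$ of weight $d$. The cyclotomic Frobenius multiplies weights by $p$. Put
\[
X_j(S)=\fib\Bigl(\can-\varphi:\prod_{a=0}^jT(S,p^a)^{h\T}\To\prod_{a=0}^jT(S,p^a)^{t\T}\Bigr),
\]
where $\varphi$ is taken to be zero on the last factor, and let $X(S)=\varprojlim_jX_j(S)$. With $X_{-1}=0$, there are fibre sequences
\begin{equation}\label{eq:tower}
\Sigma T(S,p^j)_{h\T}\To X_j(S)\To X_{j-1}(S).
\end{equation}
If $S_d=0$ for large $d$, then the connectivity of $T(S,d)$ tends to infinity with $d$. In this case $THH(S)$ is the product of its weight pieces, and $X(S)$ is naturally a direct factor of $TC(S)$.

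Let
\[
S=R/(p^2,px)=W[x]/(p^2,px,x^m),\qquad\overline S=k[x]/(x^m),
\]
graded by the degree in $x$. Since $X_j(W[x])=X_j(W[x]/(x^r))$ for $r>p^j$, the maps $W[x]/(x^r)\to R/(p,x)^r$ and $R\to S$ give, by (K2), homomorphisms
\[
\pi_{2i}X(W[x])\To K_{2i}(R;\Z_p)\To\pi_{2i}X_1(S).
\]
Their composite is induced by the graded map $W[x]\to S$. We will show that its image contains a copy of $k$.

\emph{Step 1: $\pi_{2i}X(W[x])\to\pi_{2i}X_1(W[x])$ is surjective.} We have $T(W[x],d)\simeq THH(W)\otimes(\T/C_d)_+$ for $d\ge1$. By B\"okstedt's calculation (see \cite{LM}), the fibre of $THH(W)\to W$ is $(2p-1)$-connective. Hence
\begin{equation}\label{eq:grouphomology}
\pi_qT(W[x],d)_{h\T}=H_q(C_d;W)\qquad(q\le2p-2).
\end{equation}
So \eqref{eq:tower} gives exact sequences
\[
H_{2i-1}(C_{p^j};W)\to\pi_{2i}X_j(W[x])\to\pi_{2i}X_{j-1}(W[x])\to H_{2i-2}(C_{p^j};W).
\]
The left term is finite, so by induction the middle terms are finite. The right term is $0$ or $W$, so the last map is zero. The transition maps are thus surjective, and Step 1 follows.

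\emph{Step 2: $\pi_{2i+1}X_0(S)\to\pi_{2i+1}X_0(\overline S)$ is zero.} The weight one part $T(S,1)$ is the induced $\T$-spectrum $\T_+\otimes THH(S_0;S_1)$, and likewise for $\overline S$. So the map in question is
\[
THH_{2i}(W_2;k)\To THH_{2i}(k;k).
\]
As $2i\le2p-2$, the connectivity estimate above allows us to replace $THH$ by derived Hochschild homology over $W$. Now $HH_*((W/p^c)/W;k)$ is the divided power algebra on $(p^c)/(p^{2c})\otimes k$, placed in degree $2$. The map in degree $2$ is induced by $(p^2)\to(p)/(p^2)$, so is zero. Since $i<p$, the group in degree $2i$ is spanned by products of classes of degree $2$. This proves Step 2.

\emph{Step 3.} By \eqref{eq:grouphomology}, the group $H=\pi_{2i-1}T(W[x],p)_{h\T}$ is isomorphic to $k$, and linearization maps it isomorphically onto $HC_{2i-1}(k[x])_{(p)}=H_{2i-1}(C_p;k)$. So Lemma~\ref{lem:cyclic} implies that $H$ injects into $\pi_{2i-1}T(\overline S,p)_{h\T}$. Consider the diagram with exact rows obtained from \eqref{eq:tower}:
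\[
\xymatrix{
\pi_{2i+1}X_0(S)\ar[r]\ar[d]_0&\pi_{2i-1}T(S,p)_{h\T}\ar[r]\ar[d]&\pi_{2i}X_1(S)\ar[d]\\
\pi_{2i+1}X_0(\overline S)\ar[r]&\pi_{2i-1}T(\overline S,p)_{h\T}\ar[r]&\pi_{2i}X_1(\overline S).
}
\]
If $h\in H$ vanishes in $\pi_{2i}X_1(S)$, then its image in the upper middle group comes from the upper left one. By Step 2 it vanishes in the lower middle group, and so $h=0$. Thus $H\to\pi_{2i}X_1(W[x])\to\pi_{2i}X_1(S)$ is injective. By Step 1, its image lies in the image of $\pi_{2i}X(W[x])$.
\end{proof}

The remaining singularities are visible through symbols, by the argument used in \cite{Morrow}.

\begin{lem}\label{lem:nonprincipal}
If $A$ is a local order and $A/pA$ is not a principal ideal ring, then $K_2(\wh A;\Z_p)$ surjects onto the additive group of $k$.
\end{lem}
\begin{proof}
The $k$-algebra $A/pA$ has embedding dimension at least $2$, so surjects onto $S=k[x,y]/(x,y)^2$. Consider
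\[
K_2(\wh A;\Z_p)=K_2^c(A)\To K_2(S)\xrightarrow{d\log}\Omega^2_{S/k}\otimes_Sk=k\,dx\wedge dy.
\]
For $a\in k$, the symbol $\{1+ax,1+y\}$ lifts to $K_2(A)$ and is sent to $a\,dx\wedge dy$.
\end{proof}

\section{The main results}\label{sec:main}
It remains to combine the calculations of Section~\ref{sec:padic} with the implications of Section~\ref{sec:assertions}.

\subsection{Proof of Theorem \ref{thm:main}}
Part (i) is a special case of the following proposition, since $\lceil p/m\rceil\le p-1$ for $m\ge2$.

\begin{prop}\label{prop:failure}
Let $A$ be a singular local order satisfying $(H_i)$. Suppose either that $A/pA$ is not a principal ideal ring and $i=1$, or that $A/pA\cong k[x]/(x^m)$ and $p/m\le i\le p-1$. Then $K_{2i}(A)\to K_{2i}(\Frac A)$ is not injective.
\end{prop}
\begin{proof}
Otherwise $K_{2i}(\wh A;\Z_p)$ would embed into $K_{2i}(\wh B;\Z_p)$, by Lemma~\ref{lem:implications}(i). By (K3) and $(H_i)$, the latter is a finite abelian group generated by fewer than $[k:\F_p]$ elements, and the same is then true of all its subquotients. This contradicts Lemma~\ref{lem:nonprincipal} in the first case, and Proposition~\ref{prop:nonvanishing} in the second.
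\end{proof}

We turn to (ii) and (iii). For $n=1$ both are clear, since $K_1$ of a local ring is its group of units. So let $2\le n<\nu$. Then $\wh A$ has the form \eqref{eq:R} with $m<p$.

If $n=2i$, then $i<p/m$, so $K_n(\wh A;\Z_p)=0$ by Proposition~\ref{prop:vanishing}(i). If $n=2i-1$, then $2\le i\le(p+1)/2$, and this implies $i\le p-3$ outside the two excluded cases. Hence $K_n(\wh A;\Z_p)$ is torsion-free by Proposition~\ref{prop:vanishing}(ii). The kernel in (c)$_n$, being finite, is then zero. This proves (ii).

For (iii) it is enough, by Lemma~\ref{lem:implications} and Proposition~\ref{prop:density}, to check that $T_pK_n(\cO_E)=0$ for each branch $E$. If $n$ is odd or $n=2$, this is Lemma~\ref{lem:Tate}(i) or (ii). Otherwise $E$ is unramified and $n=2i$ with $2\le i<p/m$. Then $p\ge5$ and $w=i+1\le(p+1)/2<p-1$, so Lemma~\ref{lem:Tate}(iii) applies.\qed

\begin{exm}
Condition $(H_1)$ cannot be omitted from Theorem~\ref{thm:main}(i). Let $p$ be odd and $A=\Z_p[C_p]$, so that $\nu(A)=2$. By Oliver \cite{Oliver}, $K_2^c(A)\cong HC_1(A/\Z_p)$, which has order $p$. It surjects onto $K_2^c(\Z_p[\mu_p])\cong\mu_p$, since symbols lift. Hence (c)$_2$ holds, and so does (a)$_2$, by Lemmas~\ref{lem:implications} and \ref{lem:Tate}(ii) and Proposition~\ref{prop:density}.
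\end{exm}

\begin{remk}
We have not decided the two cases excluded from Theorem~\ref{thm:main}(ii); they involve syntomic cohomology of weight at least $p-1$. The hypothesis on the branches in (iii) enters only through the vanishing of $T_pK_n(\cO_E)$.
\end{remk}

\subsection{Proof of Theorem \ref{thm:range}}
Let $c$ be an integer which is not a square modulo $p$, and put $A_0=\Z_{(p)}[p\sqrt c]$. Its completion is the domain
\[
\Z_p[x]/(x^2-p^2c)=\Z_p+pW(\F_{p^2}).
\]
Any local order $A$ with this completion is singular, has $\nu(A)=p+1$, and has a single branch, which is unramified. Since $p-1$ does not divide $(p+1)/2$, Theorem~\ref{thm:main}(i) shows that (a)$_{p+1}$ fails for $A$. Injectivity in degree $0$ is trivial.

By Theorem~\ref{thm:main}(iii), both $\wh{A_0}$ and $A_0^h$ satisfy (a)$_n$ for $1\le n\le p$. By Lemma~\ref{lem:spread}, so does some \'etale neighbourhood $A$ of $A_0$. It is a domain because its completion is, and by Zariski's main theorem it is a local ring of an order in a number field.\qed

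\subsection{Proof of Theorem \ref{thm:criterion}}
If $A$ is regular, then each $A'$ is a discrete valuation ring with finite residue field, and (K1) applies.

Suppose that $A$ is singular, and let $l$ be the length of $A/pA$. By lifting an irreducible polynomial over $k$, we obtain a finite \'etale local $A$-algebra $A'$ whose residue field $k'$ satisfies $[k':\F_p]>l$. It is a singular local order, and its completion has rank $l$ over $W(k')$. So it has at most $l$ branches, and satisfies $(H_i)$ for every $i$. We apply Proposition~\ref{prop:failure} to $A'$. If $A'/pA'$ is not a principal ideal ring, or if $p=2$, we take $i=1$; otherwise we take $i=(p+1)/2$. Injectivity then fails in degree $2$ or $p+1$ respectively.

Finally, let $p\ge7$ and $A=\Z_p+pW(\F_{p^2})$. Every finite \'etale local $A$-algebra $A'$ is complete and singular, with unramified branches and $\nu(A')=p+1$. So $A'$ satisfies (a)$_n$ for $1\le n\le p$, by Theorem~\ref{thm:main}(iii).\qed

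\subsection{Proof of Theorem \ref{thm:cusp}}
Here the required class in $K_3$ can be written down, so that no \'etale neighbourhood is needed. Let $\zeta$ be a primitive cube root of unity, $F=\Q(\zeta)$ and $E=\Q_3(\zeta)$. The ring $A=\Z_{(3)}[x]/(x^2+27)$ is a local order with normalization $B=\Z_{(3)}[\zeta]$. Its completion is a domain of the form \eqref{eq:R} with $p=3$ and $m=2$; in particular $A$ is singular. By Lemma~\ref{lem:implications}(iii), we must show that $\partial:K_3(B)\to\Phi_2(A)$ is surjective.

Proposition~\ref{prop:vanishing}(i) gives $K_2^c(A)=0$. Since $A$ and $B$ have the same residue field, Lemma~\ref{lem:MV} and \eqref{eq:split} identify the finite group $\Phi_2(A)$ with the quotient of
\[
M=K_3(\cO_E;\Z_3)=H^1(E,\Z_3(2))
\]
by the image of $K_3(\wh A;\Z_3)$. Write $M=M^+\oplus M^-$ for the eigenspaces of the non-trivial automorphism of $E/\Q_3$. Then $M^+=H^1(\Q_3,\Z_3(2))$ comes from $\Z_3\subset\wh A$, so $\Phi_2(A)$ is a quotient of $M^-$. By (K3), the ranks of $M$ and $M^+$ are $2$ and $1$, and the torsion subgroup of $M$ is $H^0(E,\Q_3/\Z_3(2))=\mu_3^{\otimes2}$, which lies in $M^+$. Hence $M^-\cong\Z_3$. It is now enough to find an element of $K_3(B)$ with non-zero image in $M^-/3$.

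Let $\beta\in K_2(F;\Z/3)$ be the Bott element, whose Bockstein is $\zeta\in K_1(F)$. The Bockstein of $\beta\cdot\{3\}\in K_3(F;\Z/3)$ is, up to sign,
\[
\{\zeta,3\}=\{\zeta,(1-\zeta)(1-\zeta^{-1})\}=\{\zeta,1-\zeta\}-\{\zeta^{-1},1-\zeta^{-1}\}=0.
\]
So $\beta\cdot\{3\}$ is the reduction of a class in $K_3(F)$. As $K_2(\F_3)=0$, this class lifts to some $\xi\in K_3(B)$. The \'etale comparison map is compatible with products \cite{DF}, so the image of $\xi$ under the Galois-equivariant map
\[
M/3\To H^1(E,\mu_3^{\otimes2})=E^\times\otimes\mu_3
\]
is $\pm(3\otimes\zeta)$. This element lies in the minus eigenspace, and it is non-zero because $3$ has valuation $2$ in $E$. Therefore $\xi$ has non-zero image in $M^-/3$, which proves the theorem.\qed

\end{document}
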